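# The Gatekeeper Effect: A Short Proof from Two Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the main theorem of Koren (2023), which determines how a very accurate or very noisy screening stage affects hiring decisions when candidates choose whether to apply. We describe each candidate by the lowest screening accuracy at which she would apply. Application probabilities then become distribution functions, and the whole theorem follows from two one-sided limits. The proof uses no auxiliary proposition and requires neither monotone likelihood ratios nor unbounded signals. We also give an explicit accuracy above which screening helps, and an example in which screening helps, then hurts, then helps again as it becomes more accurate.

---

Testing a job candidate is expensive, so firms often place a *gatekeeper* in front of the test. The gatekeeper stops some unsuitable applicants and mistakenly stops some suitable ones. It also changes who applies. A doubtful candidate is more willing to try if she is likely to be turned away, at no cost, whenever she is a poor fit. Does the firm end up making better decisions?

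The main theorem of Koren (2023, Theorem 2) answers in three parts. (1) A sufficiently accurate gatekeeper always helps. (2) A sufficiently noisy one hurts if the original process makes more good hires than bad ones. (3) A sufficiently noisy one helps in the opposite case.

We prove all three parts by looking at the two extremes. A perfect gatekeeper makes the process error-free. A coin toss leaves the applicant pool unchanged and cancels half of the hires. The passage to nearby gatekeepers is immediate, because the probability of applying is a distribution function of the gatekeeper's accuracy.

**Organization:** Section 1 discusses earlier work. Section 2 contains the model, the theorem, and its complete proof. The later sections are not needed for that proof. Section 3 applies the same idea to a strategic gatekeeper, Section 4 shows that part (3) cannot be extended to all accuracies, and Section 5 concludes.

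## 1 Related work

The model, the theorem, and the comparison of a noisy gatekeeper to a coin toss are due to Koren (2023). His is the only earlier proof we know. Our numbering and comparisons refer to the arXiv version; we have not checked them against the journal text.

That proof solves for the candidate's signal thresholds with and without a gatekeeper. It rearranges the difference in correctness into a criterion $R(q)\le q$, where $q$ is the gatekeeper's accuracy and $R$ is a ratio involving both thresholds (his Proposition 1). Parts 2 and 3 come from the limit of $R$ at $1/2$. For part 1, it compares the thresholds to bound $R(q)$ by one. This bound needs a further step, since a function can lie below one and still exceed $q$ for every $q<1$.

We keep the expression for correctness and the idea of letting $q$ tend to $1/2$. We drop the signal thresholds, their comparison, the ratio criterion, and its bound. Part 1 comes instead from the limit at $q=1$.

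Describing an agent by the point at which she begins to participate is the familiar device of a reservation price. In a related screening model, Horowitz et al. (2024) order groups by the lowest classifier threshold at which they apply, and give accuracy levels that guarantee or prevent application. The correctness measure comes from Arieli, Koren, and Smorodinsky (2018).

Screening can also backfire for other reasons. These include the looser thresholds forced by an additional stage (Lagziel and Lehrer, 2022), errors shared between stages (Parasurama and Ipeirotis, 2026), and costly signaling (Si and Zhou, 2026). Our proofs use no result from any of these papers.

## 2 The Model

A candidate's fit is $H$ with probability $\mu\in(0,1)$ and $L$ otherwise. She observes only a signal $s$, which has distribution $F_\omega$ and density $f_\omega$ in state $\omega$. The two distributions are mutually absolutely continuous, so after discarding a null set we may take both densities to be positive on the signal space.

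She then decides whether to apply. A *mechanical gatekeeper* of quality $q\in(1/2,1)$ admits an applicant to the test with probability $q$ in state $H$ and $1-q$ in state $L$. Without a gatekeeper, every applicant is tested. A tested applicant is hired with probability $1$ in state $H$ and $\varphi\in(0,1)$ in state $L$. Given the state, the signal, the gatekeeper, and the test are independent.

Taking the test costs the candidate $\gamma$. The job is worth $1$ to her in state $H$ and $\alpha$ in state $L$, where $\alpha\varphi<\gamma<1$. An untested candidate receives zero. She applies when indifferent, as in Koren's inequality (2). Koren also assumes a monotone likelihood ratio, unbounded signals, and $\gamma>\varphi$. We need none of these.

The *correctness* of the process is

$$\Pr(H,\text{ hired})+\Pr(L,\text{ not hired}).$$

We write $\theta(q)$ for its value with a gatekeeper and $\hat\theta$ for its value without one.

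### 2.1 Analysis and Results

Consider the positive numbers

$$u(s)=\mu(1-\gamma)f_H(s),\qquad v(s)=(1-\mu)(\gamma-\alpha\varphi)f_L(s).$$

By Bayes' rule, the expected payoff from applying is a positive multiple of $qu-(1-q)v$ with a gatekeeper, and of $u-v$ without one.

**Definition 1.** The candidate's *reservation quality* is $t=v/(u+v)\in(0,1)$.

Thus she applies exactly when $t\le q$ if there is a gatekeeper, and exactly when $t\le 1/2$ if there is none. Put

$$g(q)=\Pr(H,\ t\le q),\qquad b(q)=\varphi\Pr(L,\ t\le q).$$

Then $\hat g=g(1/2)$ and $\hat b=b(1/2)$ are the probabilities of a good hire and a bad hire without a gatekeeper. The definition of correctness reads

$$\theta(q)=1-\mu+q\,g(q)-(1-q)\,b(q),\qquad \hat\theta=1-\mu+\hat g-\hat b. \tag{1}$$

**Theorem 1** (Koren's Theorem 2). *In every instance of the model, the following hold.*

1. *$\theta(q)>\hat\theta$ for all $q$ sufficiently close to $1$.*
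2. *If $\hat g>\hat b$, then $\theta(q)<\hat\theta$ for all $q$ sufficiently close to $1/2$.*
3. *If $\hat g<\hat b$, then $\theta(q)>\hat\theta$ for all $q$ sufficiently close to $1/2$.*

Koren writes $1-F_\omega(\hat x)$ for the probability of applying in state $\omega$ without a gatekeeper. In that notation, $\hat g\gtrless\hat b$ is precisely his condition

$$\frac{\mu(1-F_H(\hat x))}{(1-\mu)(1-F_L(\hat x))}\gtrless\varphi .$$

*Proof.* Let $q\uparrow1$. Since $t<1$, we have $g(q)\to\mu$, and (1) gives $\theta(q)\to1$. But $\hat\theta<1$. Otherwise $\hat g=\mu$ and $\hat b=0$, so the event $\{t\le1/2\}$ would have probability one under $F_H$ and zero under $F_L$, contradicting mutual absolute continuity. This proves part 1.

Let $q\downarrow1/2$. The functions $g$ and $b$ are multiples of distribution functions, so they are right-continuous. By (1),

$$\theta(q)-\hat\theta\ \longrightarrow\ \tfrac12(\hat g-\hat b)-(\hat g-\hat b)=\tfrac12(\hat b-\hat g).$$

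The sign of this limit gives parts 2 and 3. ∎

Two further facts follow from the same description of the candidate.

**An explicit cutoff.** Since $g(q)\ge\hat g$ and $\hat g+b(q)\le1$, equation (1) gives

$$\theta(q)-\hat\theta\ \ge\ \hat b-(1-q)\bigl(\hat g+b(q)\bigr)\ \ge\ \hat b-(1-q). \tag{2}$$

Hence every gatekeeper with $q>1-\hat b$ improves correctness. With unbounded signals the candidate applies with positive probability, so $\hat b>0$ and this cutoff is below one.

**Self-selection.** Koren's Theorem 1 concerns the *subjective quality* $p=f_H/(f_H+f_L)$. The reservation quality $t$ is a strictly decreasing function of $p$. Raising $q$ therefore retains every applicant and adds only candidates whose $p$ is below that of all previous applicants. So the applicants' average subjective quality, when defined, decreases in $q$, as that theorem asserts. The decrease is strict whenever the added candidates have positive probability.

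## 3 Strategic Gatekeeping

Now suppose that the gatekeeper earns $1$ from a good hire, loses $d>0$ from a bad hire, and otherwise receives zero. It chooses a probability $\sigma$ of admitting the applicant without screening. Koren studies this choice by differentiating the gatekeeper's payoff at $\sigma=0$. For his stated result, it suffices to compare the two extremes.

**Theorem 2** (Koren's Theorem 3). *Fix all parameters other than $\mu$. If $\mu$ is sufficiently close to one, no equilibrium has $\sigma=0$.*

*Proof.* At $\sigma=0$ the gatekeeper earns at most $q$. Suppose it switches to $\sigma=1$. Every candidate with $t\le1/2$ applies, whether she observes the switch or continues to use the rule $t\le q$. The gatekeeper therefore earns at least

$$\mu\Pr(t\le 1/2\mid H)-d(1-\mu).$$

As $\mu\uparrow1$, we have $t(s)\to0$ for every $s$. By bounded convergence, this lower bound tends to $1>q$. The switch is thus profitable for all $\mu$ close to one. ∎

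## 4 An Example of a Non-monotone Gatekeeper Effect

Koren states part 3 for $q\in(1/2,\bar q)$, introducing $\bar q>1/2$ without an explicit quantifier. His proof treats $q$ near $1/2$, so we have read the statement as asserting that such a $\bar q$ exists. The following example shows that it would be false for arbitrary $\bar q$.

We use the signal distributions from his own example, $F_H(s)=s^2$ and $F_L(s)=1-(1-s)^2$ on $(0,1)$, and set

$$\mu=0.01,\qquad \varphi=0.4,\qquad \gamma=0.45,\qquad \alpha=1.$$

Here $p(s)=s$ and $\alpha\varphi=\varphi<\gamma<1$, so all the assumptions of his Theorem 2 hold. We have $u(s)=0.011s$ and $v(s)=0.099(1-s)$. Equation (1) gives the following values.

| | Applies when | $g$ | $b$ | Correctness |
|---|---|---|---|---|
| No gatekeeper | $s\ge0.9$ | $0.0019$ | $0.00396$ | $0.98794$ |
| $q=0.9$ | $s\ge0.5$ | $0.0075$ | $0.099$ | $0.98685$ |

Since $\hat g<\hat b$, Theorem 1 shows that the gatekeeper helps both near $q=1/2$ and near $q=1$. Yet it hurts at $q=0.9$. There it stops nine in ten unsuitable applicants, but twenty-five times as many of them apply. The beneficial qualities therefore need not form an interval.

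## 5 Conclusion

Correctness tends to one as the gatekeeper becomes perfect. As the gatekeeper becomes uninformative, correctness tends to the midpoint between its original value and the value $1-\mu$ of hiring nobody. These two limits yield all three parts of the gatekeeper theorem.

### 5.1 Technical Choices and Limitations

The densities may be taken with respect to any common measure, so the proof also covers discrete and multidimensional signals. If indifference has positive probability, parts 2 and 3 use the convention that an indifferent candidate applies. With Koren's continuous signals and strictly monotone likelihood ratio, indifference has probability zero and the convention is immaterial.

Like the original, Theorem 1 makes no claim about noisy gatekeepers when $\hat g=\hat b$. We do not treat Koren's separate two-candidate model of biased gatekeeping.

### Managerial Implications

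Inequality (2) gives a sufficient condition for adopting a gatekeeper that requires no forecast of how candidates will respond. Within the model, a gatekeeper improves correctness whenever its error rate is below the existing rate of bad hires per potential candidate. For less accurate gatekeepers, the success of a noisy screen does not guarantee the success of a better one.
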